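\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Dd{\Delta}
\def\Gg{\Gamma}
\def\Om{\Omega}
\def\pp{\partial}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\div{\operatorname{div}}

\begin{document}

\title[Primitive Equations with a Free Surface]
{Global Well-posedness and Breakdown for the Three-dimensional Viscous
Primitive Equations with a Free Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional viscous primitive equations of a stratified
ocean with a free surface and without heat diffusion. When the
Gent--McWilliams eddy velocity is included, with any positive coefficient and
without regularization, we prove the global existence and uniqueness of strong
solutions for stably stratified data of any size. When the coefficient is zero,
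there are smooth data for which no global strong solution exists.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

The primitive equations describe a rotating, stratified fluid in hydrostatic
balance. Cao and Titi \cite{CT07} proved that the viscous equations are globally
well-posed in three dimensions for data of any size. Their model makes two
simplifications. The sea surface is a rigid lid, and unresolved eddies act on
the density through a Laplacian. In the ocean the surface moves. Moreover,
circulation models represent the eddies mainly by the additional transport
velocity of Gent and McWilliams \cite{GM90,GM96}, which displaces the surfaces
of constant density but does not mix across them. We ask whether global
regularity survives when both simplifications are removed.

Let $M=(\mathbb{R}/2\pi\mathbb{Z})^2$. The fluid occupies the unknown domain
\[
\Om(t)=\{(x,z): x\in M,\ 0<z<\zeta(x,t)\},
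\]
in which
\begin{align}
& D_t v+\nabla p+f\vec{k}\times v-\nu_1\Dd v-\nu_2 v_{zz}=0, \label{EQ-1}\\
& p_z+\rho=0, \label{EQ-2}\\
& \nabla\cdot v+w_z=0, \label{EQ-3}\\
& D_t\rho=0. \label{EQ-4}
\end{align}
Here $v$ and $w$ are the horizontal and vertical velocities, $p$ is the
pressure, and $\rho$ is the density multiplied by gravity, an affine function of
the temperature. The operators $\nabla$ and $\Dd$ are horizontal, $f(x)$ is a
bounded Coriolis parameter, and $\nu_1,\nu_2>0$. The material derivative is
\begin{equation}\label{GM}
\begin{gathered}
D_t=\pp_t+(v+v_*)\cdot\nabla+(w+w_*)\pp_z,\\
v_*=\kappa\,\pp_z\Big(\frac{\nabla\rho}{\rho_z}\Big),\qquad
w_*=-\kappa\,\nabla\cdot\Big(\frac{\nabla\rho}{\rho_z}\Big),
\end{gathered}
\end{equation}
where $\kappa\ge0$ is the Gent--McWilliams coefficient. For $\kappa=0$ we set
$v_*=0$ and $w_*=0$, which gives the usual primitive equations. On the free
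surface $\Gg_u=\{z=\zeta\}$ and on the bottom $\Gg_b=\{z=0\}$ we impose
\begin{align}
&\text{on }\Gg_u:\quad p=0,\quad \nu_2v_z-\nu_1(\nabla\zeta\cdot\nabla)v=0,\quad
\zeta_t+(v+v_*)\cdot\nabla\zeta=w+w_*; \label{B-1}\\
&\text{on }\Gg_b:\quad v=0,\quad w=0. \label{B-2}
\end{align}
For $\kappa>0$ the velocity (\ref{GM}) is defined only where $\rho_z\neq0$. In
that case we consider stably stratified states:
\begin{equation}\label{STRAT}
\rho_z<0,\qquad \rho=\rho_u\ \text{ on }\Gg_u,\qquad \rho=\rho_b\ \text{ on }\Gg_b,
\end{equation}
with constants $0<\rho_u<\rho_b$. This is the Boussinesq form of the
free-surface model of Bianchini and Duch\^ene \cite{BD24}, supplemented with the
viscosity of \cite{CT07}. As in \cite{BD24}, the eddy velocity transports
momentum and enters the kinematic condition at the surface.

The mathematical theory of the primitive equations goes back to Lions, Temam
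and Wang \cite{LTW92}. Global strong solutions under a rigid lid were obtained
in \cite{CT07,K06}, and in \cite{KZ07} for a no-slip bottom. Later work weakened
the dissipation but kept heat diffusion in some direction (see, e.g.,
\cite{CLT16,CLT20,WZ26}). Without heat diffusion, the recent results
\cite{LWD26,LW26} concern short times or small data in two dimensions. For
free-surface models, solutions were constructed for short times in
\cite{HT12,IKZ12}. Two papers are closest to the present one. Korn and Titi
\cite{KT24} proved global well-posedness with the Gent--McWilliams--Redi
parametrization, under a rigid lid, with heat diffusion, and with a regularized
density in the eddy terms. Bianchini and Duch\^ene \cite{BD24} kept the free
surface and the exact formula (\ref{GM}), neglected viscosity, and obtained
solutions locally in time. We know of no earlier global regularity theorem for
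large data for the three-dimensional primitive equations with a free surface.

In this paper we show that the problem is globally solvable if and only if
$\kappa>0$.
\begin{itemize}
\item For every $\kappa>0$ and all stably stratified data, there is a unique
global strong solution (Theorem~\ref{T-MAIN}). The surface remains a $C^2$
graph, the depth stays positive, and the stratification stays strictly stable.
No smallness is assumed, and the quotient $\nabla\rho/\rho_z$ is neither
smoothed nor cut off.
\item For $\kappa=0$ there are smooth data for which no strong solution exists
beyond a short time (Theorem~\ref{T-BREAK}). Thus the theorem of \cite{CT07} has
no counterpart for the usual equations with a free surface.
\end{itemize}

The proof of the first result does not use the splitting into barotropic and
baroclinic parts on which \cite{CT07} rests. We work in isopycnal coordinates,
where, as observed in \cite{GM90,BD24}, the height of each density surface
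solves a heat equation. This equation is driven by the horizontal transport
below the surface, and the pressure gradient is an integral of the slopes of
these surfaces. The resulting $L^8$ estimate for $v$ closes with a logarithm to
spare, and it leads to an $L^\infty$ bound. The main difficulty comes next. In
isopycnal coordinates the viscous operator is uniformly elliptic only if the
slopes are bounded. A bound on the slopes needs some continuity of the
transport, which a bound on $v$ does not give. We obtain it by showing that
smoothly weighted transports solve a two-dimensional heat equation with data in
Morrey spaces.

Several tools are borrowed. Density-weighted $L^q$ estimates for the velocity
were used for compressible flows in \cite{MV07,H17}. The logarithmic inequality
is from \cite{BG80,BW80}, and inequalities of this type were applied to the
primitive equations in \cite{CLT16}. Writing a divergence-free drift as a skew
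part of the diffusion matrix goes back to \cite{O87}. We do not treat side
walls, topography, a nonlinear equation of state, or density surfaces that meet
the boundary.

\section{Preliminaries}\label{S-2}

Throughout Sections~\ref{S-2}--\ref{S-4} we assume $\kappa>0$.

\subsection{New Formulation}
Let $\gamma=\rho_b-\rho_u$ and $\OO=M\times(0,1)$. By (\ref{STRAT}) we can define
$\eta(x,r,t)$, for $0\le r\le1$, by
\[
\rho(x,\eta(x,r,t),t)=\rho_b-\gamma r .
\]
Then $\eta=0$ at $r=0$ and $\eta=\zeta$ at $r=1$. The thickness, the velocity and
the transport are
\[
h=\eta_r=-\frac{\gamma}{\rho_z}>0,\qquad u(x,r,t)=v(x,\eta,t),\qquad
m=\int_0^r hu\,dr'=\int_0^\eta v\,dz .
\]
Derivatives of $v,w,\rho,p$ are taken at fixed $z$. Derivatives of $\eta,h,u,m$,
and of $\psi$ below, are taken at fixed $r$. Thus $dz=h\,dr$ and
\[
v_z=\frac{u_r}{h},\qquad \pp_jv=\pp_ju-\frac{\pp_j\eta}{h}\,u_r\quad(j=1,2).
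\]

Since $\nabla\rho/\rho_z=-\nabla\eta$, the total horizontal velocity and its
vertical primitive are
\begin{equation}\label{UQ}
U:=v+v_*=u-\kappa\frac{\nabla h}{h},\qquad
Q:=\int_0^zU\,dz'=m-\kappa\nabla\eta .
\end{equation}
Moreover $w+w_*=-\nabla\cdot Q$, with the divergence taken at fixed $z$.
Equation (\ref{EQ-4}) says that $\eta_t+U\cdot\nabla\eta=w+w_*$. It therefore
becomes
\begin{equation}\label{ETA}
\eta_t-\kappa\Dd\eta=-\nabla\cdot m ,
\end{equation}
which at $r=1$ is the kinematic condition in (\ref{B-1}). By (\ref{EQ-2}) and
(\ref{B-1}),
\begin{equation}\label{PSI}
\nabla p=\nabla\psi,\qquad \psi=p+\rho\eta=\rho_u\zeta+\gamma\int_r^1\eta\,dr' .
\end{equation}

Put $F=\nu_2v_z-\nu_1(\nabla\eta\cdot\nabla)v$. The system
(\ref{EQ-1})--(\ref{STRAT}) is equivalent to the following problem in the fixed
domain $\OO$, with $\eta=\int_0^rh\,dr'$:
\begin{align}
& h_t-\kappa\Dd h+\nabla\cdot(hu)=0, \label{EQH}\\
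& h\big(u_t+U\cdot\nabla u+\nabla\psi+f\vec k\times u\big)
=\nu_1\nabla\cdot(h\nabla v)+F_r, \label{EQU}\\
& u|_{r=0}=0,\qquad F|_{r=1}=0, \label{BC}\\
& (u,h)|_{t=0}=(u_0,h_0). \label{INIT}
\end{align}
The divergences in (\ref{EQH}) and (\ref{EQU}) are taken at fixed $r$. The
right-hand side of (\ref{EQU}) equals $\div_{x,r}(A\nabla_{x,r}u)$, where $A$ is
the symmetric matrix defined by
\begin{equation}\label{A}
A\xi\cdot\xi=\nu_1h\,\big|\xi'-h^{-1}\xi_3\nabla\eta\big|^2+\nu_2h^{-1}\xi_3^2,
\qquad \xi=(\xi',\xi_3).
\end{equation}
The function $F$ is the third component of $A\nabla_{x,r}u$.

The total velocity is divergence-free and the boundary moves with it. Hence
\begin{equation}\label{TR}
\frac{d}{dt}\int_{\Om(t)}\phi=\int_{\Om(t)}D_t\phi .
\end{equation}
Also, for every vector field $\phi$ that vanishes on $\Gg_b$,
\begin{equation}\label{WEAK}
\int_{\Om(t)}\Big[\big(D_tv+\nabla p+f\vec k\times v\big)\cdot\phi
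+\nu_1\nabla v:\nabla\phi+\nu_2v_z\cdot\phi_z\Big]=0 .
\end{equation}

\subsection{Functional spaces and Inequalities}
We write $\|\cdot\|_q$ for the $L^q$ norm over $M$ or over $\Om(t)$, according to
where the function is defined, and $\nabla_3=(\nabla,\pp_z)$. For functions of
space and time, $C^s$ denotes the parabolic H\"older space $C^{s,s/2}$, and
$W^{2,1}_q$ the parabolic Sobolev space. For $0<\theta<1$ let
\[
\|u\|_{X_\theta}=\|u\|_{C^\theta}+\|\nabla_{x,r}u\|_{C^\theta},\qquad
\|h\|_{Y_\theta}=\sup_r\|h(\cdot,r,\cdot)\|_{C^{2+\theta}}+\|h_r\|_{L^\infty}.
\]
The same notation is used for functions that do not depend on time. On
$\OO\times(0,\TT)$ we have the embedding $W^{2,1}_{10}\subset X_{1/2}$.

\begin{definition}\label{D-1}
A pair $(u_0,h_0)$ is admissible if $u_0\in W^{9/5}_{10}(\OO)$, $h_0\in Y_{1/4}$,
$\min h_0>0$, and {\em(\ref{BC})} holds. A strong solution on $[0,\TT]$ is a
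solution of {\em(\ref{EQH})--(\ref{INIT})} with
\[
u\in W^{2,1}_{10}(\OO\times(0,\TT)),\qquad h\in Y_{1/4},\qquad \min h>0 .
\]
\end{definition}

The space $W^{9/5}_{10}$ is the trace space of $W^{2,1}_{10}$, so a strong
solution is admissible at each time. Smooth data $(v_0,\rho_0,\zeta_0)$ are
admissible as soon as they satisfy (\ref{STRAT}) and the boundary conditions for
$v$.

We recall two inequalities on $M$ (for the first, see \cite{BG80,BW80}):
\begin{align}
\|\phi\|_\infty&\le C\big(1+\|\phi\|_2+\|\nabla\phi\|_2\big)
\log^{1/2}\big(e+\|\phi\|_{C^{1/2}(M)}\big), \label{LOG}\\
\|\phi\|_{16/5}^2&\le C\|\phi\|_2\big(\|\phi\|_2+\|\nabla\phi\|_{8/5}\big).
\label{GN}
\end{align}
By $Z_\ell$ we denote any cylinder $B_\ell(x_0)\times(t_0-\ell^2,t_0)$, with
$\ell\le1$, intersected with the time interval under consideration.

\begin{lemma}\label{L-HEAT}
Let $\phi_t-\mu\Dd\phi=\nabla\cdot b+S$ on $M\times(0,t_1)$, with
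$\phi(0)=\phi_0$ and $t_1\le\TT$. The following hold with constants independent
of $t_1$.
\begin{enumerate}
\item[(i)] If $S=0$ and $1<a<\infty$, then
$\|\nabla\phi\|_{L^a_tL^8_x}\le C(\|\phi_0\|_{C^2}+\|b\|_{L^a_tL^8_x})$.
\item[(ii)] If $S=0$ and $0<\theta<1$, then
$\|\phi\|_{C^{1+\theta}}\le C(\|\phi_0\|_{C^2}+\|b\|_{C^\theta})$.
\item[(iii)] If $\int_{Z_\ell}|S|\le K\ell^{5/2}$ for all $Z_\ell$, and
$\|b\|_{L^8_{t,x}}\le K$, then
$\|\phi\|_{C^{1/2}}\le C(\|\phi_0\|_{C^{1/2}}+K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are maximal regularity and the Schauder estimate for the heat
equation (see \cite{DHP07,L96,LSU}). For (iii), H\"older's inequality gives
$\int_{Z_\ell}|b|\le CK\ell^{7/2}$. At parabolic distance $\ell$ from its pole,
the heat kernel is $O(\ell^{-2})$. Each space derivative costs a factor
$\ell^{-1}$, and each time derivative a factor $\ell^{-2}$. Hence a dyadic shell
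of radius $\ell$ contributes at most $CK\ell^{1/2}$ to the Duhamel integral. This
bounds $\phi$. For two points at distance $d\le1$, we use this bound at each
point when $\ell\le4d$. A shell with $\ell>4d$ contributes at most
$CKd\,\ell^{-1/2}$ to the difference of the two values. Both sums are at most
$CKd^{1/2}$.
\end{proof}

\begin{lemma}\label{L-H}
Let $u$ be given on $\OO\times(0,t_1)$, with $t_1\le\TT$, and let $h$ solve
{\em(\ref{EQH})} with $h_0\in Y_{1/4}$ and $\min h_0>0$. The constants below
depend only on $R,\kappa,\theta,\TT,\|h_0\|_{Y_{1/4}}$ and $\min h_0$.
\begin{enumerate}
\item[(i)] If $|u|\le R$, then $C^{-1}\le h\le C$ and
$\sup_r\big(\|\nabla h\|_{L^8_{t,x}}+\|h\|_{C^{1/2}_{t,x}}\big)\le C$.
\item[(ii)] If also $|u_r|\le R$, then $|h_r|\le C$.
\item[(iii)] If $\|u\|_{X_\theta}\le R$ with $0<\theta\le1/4$, then
$\|h\|_{Y_\theta}\le C$. Moreover, $h\in Y_\theta$ depends Lipschitz continuously
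on $(u,h_0)\in X_\theta\times Y_{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $r$, (\ref{EQH}) is a linear equation on $M$ with a bounded drift. Its
fundamental solution obeys two-sided Gaussian bounds with constants that depend
only on $R,\kappa,\TT$ \cite{A68}. This gives $C^{-1}\le h\le C$, and the rest of
(i) follows from Lemma~\ref{L-HEAT}.

The function $\phi=h_r$, or a difference quotient in its place, solves
\[
\phi_t-\kappa\Dd\phi+\nabla\cdot(\phi u)=-\nabla\cdot(hu_r).
\]
Since $\|e^{\kappa t\Dd}\nabla\cdot b\|_\infty\le Ct^{-1/2}\|b\|_\infty$,
Duhamel's formula and Gronwall's inequality give (ii).

For (iii), apply the Schauder estimate on $M$ for each $r$, together with (ii).
The difference of two solutions and its $r$-derivative solve equations of the
same two types, with sources controlled by the differences of the data.
\end{proof}

\section{{\em A Priori} estimates}\label{S-3}

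Let $(u,h)$ be a strong solution on $[0,t_1]$, where $t_1\le\TT$. In this section
$C$ depends only on $\TT$, the physical parameters, the norms of the admissible
data, and $\min h_0$. It does not depend on $t_1$. We set
\[
\Phi(x,t)=\rho_u|\nabla\zeta|+\gamma\int_0^1|\nabla\eta|\,dr .
\]
By (\ref{PSI}), $|\nabla p|\le\Phi$. It is important that $\Phi$ does not depend
on $z$.

\subsection{$L^2$ estimates}
We take $\phi=v$ in (\ref{WEAK}). Since $hu=m_r$ and $\psi_r=-\gamma\eta$, an
integration by parts in $r$ gives
\[
\int_{\Om(t)}v\cdot\nabla p=\int_\OO m_r\cdot\nabla\psi
=\rho_u\int_M m|_{r=1}\cdot\nabla\zeta+\gamma\int_\OO m\cdot\nabla\eta .
\]
By (\ref{ETA}), $\int_Mm\cdot\nabla\eta=\frac12\frac{d}{dt}\|\eta\|_2^2
+\kappa\|\nabla\eta\|_2^2$ for each $r$. Therefore
\begin{multline*}
\frac12\frac{d}{dt}\Big(\|v\|_2^2+\rho_u\|\zeta\|_2^2+\gamma\int_\OO\eta^2\Big)
+\nu_1\|\nabla v\|_2^2+\nu_2\|v_z\|_2^2\\
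+\kappa\rho_u\|\nabla\zeta\|_2^2+\kappa\gamma\int_\OO|\nabla\eta|^2=0 .
\end{multline*}
In particular,
\begin{equation}\label{K-1}
\beta(t):=1+\|\zeta\|_2+\|\nabla\zeta\|_2\qquad\text{satisfies}\qquad
\int_0^{t_1}\beta^2\,dt\le C .
\end{equation}

\subsection{$L^8$ estimates}
Let $y(t)=\|v(t)\|_8$. We take $\phi=|v|^6v$ in (\ref{WEAK}). The viscous terms
are nonnegative and the Coriolis term vanishes. Hence
\[
\frac18\frac{d}{dt}y^8\le\int_{\Om(t)}\Phi|v|^7
\le y^7\Big(\int_M\zeta\,\Phi^8\Big)^{1/8},
\]
and so
\begin{equation}\label{Y}
y(t)\le y(0)+\int_0^t\|\zeta\|_\infty^{1/8}\|\Phi\|_8\,ds .
\end{equation}
H\"older's inequality in $z$ gives, for every $r$,
\begin{equation}\label{M8}
\|m(\cdot,r,t)\|_8\le\|\zeta\|_\infty^{7/8}\,y(t).
\end{equation}

Let $\Lambda=\log\big(e+\sup_{[0,t_1]}y\big)$. By (\ref{ETA}) at $r=1$,
(\ref{M8}) and Lemma~\ref{L-HEAT}(iii),
\[
\|\zeta\|_{C^{1/2}}\le C\big(1+\|\zeta\|_{C^{1/2}}^{7/8}\,e^\Lambda\big),
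\qquad\text{so that}\qquad \|\zeta\|_{C^{1/2}}\le Ce^{8\Lambda}.
\]
Inequality (\ref{LOG}) now yields
\begin{equation}\label{ZLOG}
\|\zeta(t)\|_\infty\le C\Lambda^{1/2}\beta(t).
\end{equation}

Let $a=16/15$. We apply Lemma~\ref{L-HEAT}(i) to (\ref{ETA}) on $(0,t)$ for each
$r$, and use Minkowski's inequality in $r$. With (\ref{M8}) and (\ref{ZLOG}),
this gives
\[
\int_0^t\|\Phi\|_8^a\,ds\le C+C\int_0^t\|\zeta\|_\infty^{14/15}y^a\,ds
\le C+C\Lambda^{7/15}\int_0^t\beta^{14/15}y^a\,ds .
\]
By (\ref{K-1}) and (\ref{ZLOG}), $\int_0^{t_1}\|\zeta\|_\infty^2\,dt\le C\Lambda$.
We use H\"older's inequality in (\ref{Y}), with the exponents $16$ and $a$, and
obtain
\[
y(t)^a\le C\Lambda^{1/15}\Big(1+\Lambda^{7/15}\int_0^t\beta^{14/15}y^a\,ds\Big).
\]
Gronwall's inequality and (\ref{K-1}) give
$y^a\le C\Lambda^{1/15}\exp(C\Lambda^{8/15})$ on $[0,t_1]$. Taking the supremum
and then the logarithm, we find $\Lambda\le C(1+\Lambda^{8/15})$. Hence
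$\Lambda\le C$. Returning to (\ref{M8}) and Lemma~\ref{L-HEAT}(i), now with
$a=8$, we conclude that
\begin{equation}\label{K-8}
\|\zeta\|_{C^{1/2}}+\sup_r\|\nabla\eta\|_{L^8_{t,x}}+\|\Phi\|_{L^8_{t,x}}\le C .
\end{equation}

\subsection{$L^\infty$ estimates}
We use De Giorgi's truncations. At this stage we control neither the Lipschitz
constant of the surface nor the depth from below, so we first prove the Sobolev
inequality that we need.

For $l>\|v_0\|_\infty$ let $g=(|v|-l)_+$, which vanishes on $\Gg_b$. Let
$\mathcal{A}(l)$ be the space-time measure of the set $\{g>0\}$. Define
\[
G=\int_0^\zeta g^2\,dz,\qquad J=\int_0^\zeta|\nabla_3g|^2\,dz,\qquad
E=\sup_t\int_MG+\int_0^{t_1}\!\!\int_MJ .
\]
Since $g=0$ at $z=0$, we have $\sup_zg^2\le2(GJ)^{1/2}$. Consequently
\[
|\nabla G|=\Big|2\int_0^\zeta g\nabla g\,dz+g^2|_{z=\zeta}\nabla\zeta\Big|
\le2(1+|\nabla\zeta|)(GJ)^{1/2},
\]
that is, $|\nabla G^{1/2}|\le(1+|\nabla\zeta|)J^{1/2}$. By (\ref{K-8}) and
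H\"older's inequality, $\|\nabla G^{1/2}\|_{L^{8/5}_{t,x}}\le CE^{1/2}$. We apply
(\ref{GN}) to $G^{1/2}$, raise it to the power $8/5$, and integrate in time. This
gives $\|G\|_{L^{8/5}_{t,x}}\le CE$. Next,
\[
\int_0^\zeta g^{8/3}\,dz\le G\,\big(\sup_zg^2\big)^{1/3}\le CG^{7/6}J^{1/6}.
\]
Since $7/5<8/5$, it follows that
\begin{equation}\label{SOB}
\int_0^{t_1}\!\!\int_{\Om(t)}g^{8/3}\le
C\Big(\iint G^{7/5}\Big)^{5/6}\Big(\iint J\Big)^{1/6}\le CE^{4/3}.
\end{equation}

Now we take $\phi=g\,v/|v|$ in (\ref{WEAK}). For each spatial derivative $\pp$ we
have $\pp v\cdot\pp\phi\ge|\pp g|^2$. Also $D_tv\cdot\phi=\frac12D_tg^2$, and
$g=0$ at $t=0$. By (\ref{K-8}), $\Phi$ is bounded in $L^8$ of the space-time
fluid domain. Therefore
\[
E\le C\int_0^{t_1}\!\!\int_{\Om(t)}\Phi g\le C\|g\|_{L^{8/3}}\,\mathcal{A}(l)^{1/2}.
\]
Together with (\ref{SOB}), this gives $\|g\|_{L^{8/3}}\le C\mathcal{A}(l)^{1/2}$.
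Hence
\[
\mathcal{A}(l')\le C(l'-l)^{-8/3}\mathcal{A}(l)^{4/3},\qquad l'>l>\|v_0\|_\infty .
\]
The volume of $\Om(t)$ is constant, so $\mathcal{A}\le C$. Since $4/3>1$,
Stampacchia's lemma \cite[Lemme 4.1]{S65} shows that $\mathcal{A}(l)=0$ for some
$l\le C$. With Lemma~\ref{L-H}(i) we obtain
\begin{equation}\label{K-INF}
|u|\le C,\qquad C^{-1}\le h\le C,\qquad
\sup_r\big(\|U\|_{L^8_{t,x}}+\|h\|_{C^{1/2}_{t,x}}\big)\le C .
\end{equation}

\subsection{Estimates for the slopes}

\subsubsection{Local dissipation}
Let $\mathcal{D}(x,t)=\int_0^\zeta|\nabla_3v|^2\,dz$. We claim that
\begin{equation}\label{CAC}
\int_{Z_\ell}\mathcal{D}\le C\ell^2\qquad\text{for every }Z_\ell .
\end{equation}
Let $\omega(x,t)$ be a cutoff equal to $1$ on $Z_\ell$ and supported in the
cylinder of twice the radius. Choose it with $|\nabla\omega|\le C\ell^{-1}$ and
$|\omega_t|\le C\ell^{-2}$. We take $\phi=\omega^2v$ in (\ref{WEAK}), and note
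that $D_t\omega=\omega_t+U\cdot\nabla\omega$. By (\ref{K-INF}) and Young's
inequality,
\[
\iint\omega^2\mathcal{D}\le C\ell^2+C\iint_{\operatorname{supp}\omega}
\Big(\ell^{-2}+\ell^{-1}\int_0^1|U|\,dr+\Phi\Big).
\]
The first term on the right accounts for the initial data. The support of
$\omega$ has measure at most $C\ell^4$. By (\ref{K-8}) and (\ref{K-INF}), the
right-hand side is at most $C(\ell^2+\ell^{5/2}+\ell^{7/2})$. This proves
(\ref{CAC}).

\subsubsection{Weighted transports}
For $\chi\in C_c^\infty(0,1)$ let
\[
n(x,t)=\int_0^1\chi(r)\,hu\,dr .
\]
By (\ref{EQH}), $h(u_t+U\cdot\nabla u)=(hu)_t+\pp_j(hU_ju)$, with summation over
$j=1,2$. Since $\pp_j\eta_r=\pp_jh$, an integration by parts in $r$ gives
\[
\int_0^1\chi\,h\,\pp_jv\,dr=\int_0^1\chi\,(h\,\pp_ju-\pp_j\eta\,u_r)\,dr
=\pp_jn+\int_0^1\chi'\,\pp_j\eta\,u\,dr .
\]
We multiply (\ref{EQU}) by $\chi$ and integrate in $r$. The result is the
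two-dimensional heat equation
\begin{equation}\label{EQN}
n_t-\nu_1\Dd n=\pp_jb_j+S,
\end{equation}
where
\[
b_j=\int_0^1\big(\nu_1\chi'\pp_j\eta-\chi hU_j\big)u\,dr,\qquad
S=-\int_0^1\Big(\chi h\big(\nabla\psi+f\vec k\times u\big)+\chi'F\Big)dr .
\]
By (\ref{K-8}) and (\ref{K-INF}), $\|b\|_{L^8_{t,x}}\le C\|\chi\|_{C^1}$.

Let $N=(1+\int_0^1|\nabla\eta|^2dr)^{1/2}$, which is bounded in $L^8_{t,x}$. Since
$dr\le C\,dz$,
\[
|S|\le C\|\chi\|_{C^1}\big(1+\Phi+N\mathcal{D}^{1/2}\big).
\]
We have $\|N\|_{L^2(Z_\ell)}\le C\ell^{3/2}$ and
$\int_{Z_\ell}(1+\Phi)\le C\ell^{7/2}$. By (\ref{CAC}) it follows that
\[
\int_{Z_\ell}|S|\le C\|\chi\|_{C^1}\,\ell^{5/2}.
\]
Lemma~\ref{L-HEAT}(iii), applied to (\ref{EQN}), now gives
\begin{equation}\label{K-N}
\|n\|_{C^{1/2}}\le C\|\chi\|_{C^1}.
\end{equation}

\subsubsection{H\"older continuity of $m$ and $\nabla\eta$}
Fix $r\in[0,1]$ and $\delta\in(0,1]$. Choose $\chi\in C_c^\infty(0,1)$ with
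\[
\|\chi\|_{C^1}\le C/\delta,\qquad \int_0^1|\chi-\mathbf{1}_{(0,r)}|\,dr'\le C\delta .
\]
Then $|m(\cdot,r,\cdot)-n|\le C\delta$ by (\ref{K-INF}). By (\ref{K-N}), the
values of $m(\cdot,r,\cdot)$ at two points at parabolic distance $d\le1$ differ
by at most $C(\delta+d^{1/2}/\delta)$. We take $\delta=d^{1/4}$, and then apply
Lemma~\ref{L-HEAT}(ii) to (\ref{ETA}). This gives
\[
\sup_r\big(\|m\|_{C^{1/4}_{t,x}}+\|\eta\|_{C^{5/4}_{t,x}}\big)\le C .
\]
Both $m$ and $\eta$ are Lipschitz in $r$, by (\ref{K-INF}). We apply the
inequality $\|\nabla\phi\|_\infty\le C\|\phi\|_\infty^{1/5}\|\phi\|_{C^{5/4}(M)}^{4/5}$
to $\phi=\eta(\cdot,r,t)-\eta(\cdot,r',t)$. We obtain, in all the variables
$(x,r,t)$,
\begin{equation}\label{K-S}
\|m\|_{C^{1/5}}+\|\eta\|_{C^{1/5}}+\|\nabla\eta\|_{C^{1/5}}\le C .
\end{equation}

\subsection{Gradient estimates}
We do not yet know that $h$ is continuous in $r$ with a uniform modulus. For this
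reason we pass to the coordinate $\sigma=z/\zeta\in[0,1]$. Below, $\theta>0$
denotes a small absolute exponent, which may decrease from line to line.

Let $V(x,\sigma,t)=v(x,\sigma\zeta,t)$, and regard $Q$ in (\ref{UQ}) as a function
of $(x,\sigma,t)$. Put
\[
Q_1=Q|_{\sigma=1},\qquad P=Q-\sigma Q_1 .
\]
Then $P=0$ at $\sigma=0$ and at $\sigma=1$. Since $\eta_r\ge C^{-1}$, the label
$r$ is a H\"older function of $(x,\sigma,t)$. Hence, by (\ref{K-S}),
\[
\|P\|_{C^\theta}+\|Q_1\|_{C^\theta}+\|\zeta\|_{C^\theta}+\|\nabla\zeta\|_{C^\theta}\le C,
\qquad \zeta\ge C^{-1}.
\]

In these coordinates $\zeta U=Q_\sigma=Q_1+P_\sigma$. From
$\zeta_t=-\nabla\cdot Q_1$ and the formula for $w+w_*$ we get
$\zeta D_t\sigma=-\nabla\cdot P$, with the divergence taken at fixed $\sigma$.
Therefore
\begin{align*}
\zeta D_tv&=\zeta V_t+Q_1\cdot\nabla V+P_\sigma\cdot\nabla V-(\nabla\cdot P)V_\sigma\\
&=\zeta V_t+Q_1\cdot\nabla V-\div_{x,\sigma}(B\nabla_{x,\sigma}V),
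\end{align*}
where $B\xi=(\xi_3P,\,-P\cdot\xi')$. The matrix $B$ is skew-symmetric and vanishes
on the boundary. Let $\widetilde A$ be the matrix (\ref{A}) with
$(h,\nabla\eta)$ replaced by $(\zeta,\sigma\nabla\zeta)$. Equation (\ref{EQ-1})
becomes
\[
\zeta V_t+Q_1\cdot\nabla V-\div_{x,\sigma}\big((\widetilde A+B)\nabla_{x,\sigma}V\big)
=-\zeta\big(\nabla p+f\vec k\times V\big).
\]
The Dirichlet condition holds at $\sigma=0$, and the conormal condition for
$\widetilde A+B$ holds at $\sigma=1$.

We divide by $\zeta$, which does not depend on $\sigma$ and has a bounded
gradient. Each component of $V$ then solves a scalar, uniformly parabolic
equation in divergence form. Its leading coefficients are bounded in $C^\theta$.
Its drift and its right-hand side are bounded in $L^\infty$. Its initial value is
bounded in $C^{3/2}$ and satisfies the boundary conditions. The Schauder
estimates for such equations \cite[Chapter VI]{L96} give
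\[
\|V\|_{C^{1+\theta}}\le C .
\]

We return to $u(x,r,t)=V(x,\eta/\zeta,t)$. We have
\[
\nabla u=\nabla V+V_\sigma\nabla(\eta/\zeta),\qquad u_r=V_\sigma\,h/\zeta .
\]
Thus $u_r$ is bounded, and Lemma~\ref{L-H}(ii) bounds $h_r$. By (\ref{K-INF}), $h$
is then H\"older continuous in all the variables. With (\ref{K-S}) we conclude
that
\begin{equation}\label{K-X}
\|u\|_{X_\theta}\le C .
\end{equation}

\section{Existence and Uniqueness of the Strong Solutions}\label{S-4}

\begin{theorem}\label{T-MAIN}
Let $\kappa,\nu_1,\nu_2>0$, let $(u_0,h_0)$ be admissible, and let $\TT>0$. Then
the system {\em(\ref{EQ-1})--(\ref{STRAT})}, in the form
{\em(\ref{EQH})--(\ref{INIT})}, has a unique strong solution on $[0,\TT]$. The
solution depends continuously on the data. On $[0,\TT]$ it satisfies
\[
C^{-1}\le\zeta\le C,\qquad C^{-1}\le-\rho_z\le C,\qquad
|v|+|\nabla_3v|+|\nabla\zeta|+|\nabla^2\zeta|\le C .
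\]
\end{theorem}

\begin{proof}
{\em Step 1: the linear problem.} Let $u\in X_\theta$ be given, with
$0<\theta\le1/4$, and let $h\in Y_\theta$ be given by Lemma~\ref{L-H}. Form $\eta$,
$U$, $\psi$ and $A$ from $(u,h)$, and consider
\begin{equation}\label{LIN}
\begin{gathered}
h(\tilde u_t+U\cdot\nabla\tilde u)-\div_{x,r}(A\nabla_{x,r}\tilde u)=g_1,\\
\tilde u|_{r=0}=0,\qquad (A\nabla_{x,r}\tilde u)_3|_{r=1}=g_2,\qquad
\tilde u|_{t=0}=\tilde u_0 .
\end{gathered}
\end{equation}
The matrix $A/h$ is uniformly elliptic and H\"older continuous. The lower-order
coefficients involve only $u$, $h$, $\nabla h$, $h_r$, $\nabla\eta$ and
$\nabla^2\eta$, and they are bounded. The coefficients of the boundary condition
at $r=1$ belong to $C^{1+\theta}$, and the condition is uniformly oblique. By the
$L^q$ theory of parabolic boundary value problems (see
\cite[Chapter IV, \S9]{LSU} and \cite{DHP07}), for compatible data there is a
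unique solution, and
\begin{equation}\label{MR}
\|\tilde u\|_{W^{2,1}_{10}}\le C\Big(\|g_1\|_{L^{10}}
+\|g_2\|_{W^{9/10,\,9/20}_{10}}+\|\tilde u_0\|_{W^{9/5}_{10}}\Big).
\end{equation}
Here $C$ depends on $\|u\|_{X_\theta}$, $\|h\|_{Y_\theta}$, $\min h$ and $\TT$. On
a shorter time interval we may extend $u$ by its final value, so the constants do
not deteriorate when the interval shrinks.

{\em Step 2: local solutions.} Consider the set of $u\in X_{1/4}$ on
$[0,t_0]$, $t_0\le1$, with $u(0)=u_0$ and $\|u-u_0\|_{X_{1/4}}\le1$. Map $u$ to the
solution $\tilde u$ of (\ref{LIN}) with
\[
g_1=-h\big(\nabla\psi+f\vec k\times u\big),\qquad g_2=0,\qquad \tilde u_0=u_0 .
\]
By Lemma~\ref{L-H} and (\ref{MR}), $\|\tilde u\|_{W^{2,1}_{10}}\le C$.

For two inputs $u^1,u^2$, the difference $\tilde u^1-\tilde u^2$ solves
(\ref{LIN}) with the coefficients of $u^1$. Its sources consist of the difference
of the two functions $g_1$, and of differences of coefficients multiplied by
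derivatives of $\tilde u^2$. By Lemma~\ref{L-H}(iii), the trace theorem and
(\ref{MR}),
\[
\|\tilde u^1-\tilde u^2\|_{W^{2,1}_{10}}\le C\|u^1-u^2\|_{X_{1/4}} .
\]
For a function $\phi$ that vanishes at $t=0$ we have
$\|\phi\|_{X_{1/4}}\le Ct_0^{1/8}\|\phi\|_{X_{1/2}}$. Since
$W^{2,1}_{10}\subset X_{1/2}$, the map is a contraction of our set when $t_0$ is
small. The time $t_0$ depends only on the norms of the data and on $\min h_0$.

The fixed point is a strong solution. Every strong solution belongs to our set
for a short time, which gives uniqueness. If the differences of the initial data
are kept in the same estimates, they give local Lipschitz dependence on
$(u_0,h_0)\in W^{9/5}_{10}\times Y_{1/4}$.

{\em Step 3: continuation.} Let $[0,\TT_*)$ be the maximal interval of existence,
and suppose that $\TT_*\le\TT$. By (\ref{K-INF}) and (\ref{K-X}), $\min h$ is
bounded below and $\|u\|_{X_\theta}$ is bounded on $[0,t_1]$, uniformly in
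$t_1<\TT_*$. Lemma~\ref{L-H}(iii) bounds $h$ in $Y_\theta$. Then (\ref{MR}) bounds
$u$ in $W^{2,1}_{10}$, and hence in $X_{1/2}$. A second use of
Lemma~\ref{L-H}(iii) bounds $h$ in $Y_{1/4}$.

The pairs $(u(t_1),h(t_1))$ are therefore admissible, with uniform bounds. By
Step 2 the solution extends beyond $\TT_*$, which is a contradiction. The same
uniform bounds allow us to iterate the Lipschitz estimate of Step 2 over
$[0,\TT]$. They also give the inequalities in the statement, because
$\zeta=\int_0^1h\,dr$ and $\rho_z=-\gamma/h$.
\end{proof}

\section{Breakdown without the Eddy Velocity}\label{S-5}

In this section $\kappa=0$, and (\ref{STRAT}) is not assumed. By a solution of
(\ref{EQ-1})--(\ref{B-2}) on $[0,\tau]$ we mean one with the following
regularity:
\begin{itemize}
\item $\zeta>0$ is of class $C^1$, and $\rho$ is Lipschitz;
\item $v$ and $\nabla_3v$ are continuous up to the boundary;
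\item $v_t$ and $\nabla_3^2v$ are square integrable.
\end{itemize}
The solutions of Theorem~\ref{T-MAIN} have this regularity. Identities (\ref{TR})
and (\ref{WEAK}) hold in this class.

Fix a smooth function $s(z)$ that equals $z$ for $z\le4$ and is constant for
$z\ge5$. For $\lambda\ge1$ let $W=(\lambda s(z),0)$. We consider data such that
\begin{equation}\label{DATA}
\begin{gathered}
1\le\zeta_0\le4,\qquad 0\le\rho_0\le\rho_b,\qquad \|v_0-W\|_2^2\le\delta,\\
\zeta_0=4\ \text{ for }x_1\in[-27\delta,-21\delta],\qquad
\zeta_0=1\ \text{ for }x_1\in[-19\delta,-13\delta].
\end{gathered}
\end{equation}

\begin{theorem}\label{T-BREAK}
Let $\kappa=0$ and $\nu_1,\nu_2>0$. There exist $\lambda\ge1$ and $\delta_0>0$,
depending only on $\nu_1,\nu_2,\|f\|_\infty$ and $\rho_b$, with the following
property. If $0<\delta\le\delta_0$ and the data satisfy {\em(\ref{DATA})}, then
{\em(\ref{EQ-1})--(\ref{B-2})} has no solution on $[0,\tau]$, where
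$\tau=8\delta/\lambda$.
\end{theorem}

\begin{remark}
There are smooth admissible data that satisfy (\ref{DATA}). Choose a smooth
$\zeta_0$, let $\rho_0=\rho_b-\gamma z/\zeta_0$, and let
\[
v_0=W-\frac{\nu_2W_z(\zeta_0)}{\nu_2+\nu_1|\nabla\zeta_0|^2}\,(z-\zeta_0)\,
\vartheta\Big(\frac{z-\zeta_0}{\varepsilon}\Big).
\]
Here $\vartheta$ is a cutoff equal to $1$ near $0$, and $\varepsilon$ is small. By
Theorem~\ref{T-MAIN}, these same data give a global solution for every
$\kappa>0$. We make no claim about local existence for $\kappa=0$. The theorem
says that no local solution can be continued up to time $\tau$.
\end{remark}

\begin{proof}
Suppose that a solution exists. We assume that $\delta\le1/30$ and
$\lambda\delta\le1$. The constants $C$ do not depend on $\lambda$ or $\delta$.

{\em Step 1: the velocity stays close to $W$.} By (\ref{TR}), the volume of
$\Om(t)$ is constant, and so are the integrals of $(\rho-\rho_b)_+$ and
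$(-\rho)_+$. Hence $0\le\rho\le\rho_b$.

Let $v'=v-W$. Since $w=-\int_0^z\nabla\cdot v'\,dz'$,
\begin{equation}\label{WB}
\|w\|_{L^2(\Om(t)\cap\{z<5\})}\le C\|\nabla v'\|_2 .
\end{equation}
We take $\phi=v'$ in (\ref{WEAK}). We have $D_tv=D_tv'+wW_z$. The function $W_z$
is supported in $\{z\le5\}$, and $|W|+|W_z|\le C\lambda$. Because $p=0$ on $\Gg_u$
and $w=0$ on $\Gg_b$,
\[
\int_{\Om(t)}\nabla p\cdot v'=\int_{\Om(t)}p\,w_z=\int_{\Om(t)}\rho w
=\frac{d}{dt}\int_{\Om(t)}\rho z .
\]
By (\ref{WB}) and Young's inequality, it follows that
\[
\frac{d}{dt}\Big(\frac12\|v'\|_2^2+\int_{\Om(t)}\rho z\Big)
+\frac{\nu_1}{2}\|\nabla v'\|_2^2\le C\lambda^2\big(1+\|v'\|_2^2\big).
\]

We need a lower bound for the change in potential energy. We have
$z\ge\min(z,4)$, with equality on $\Om(0)$. Hence, by (\ref{TR}) and (\ref{WB}),
\[
\int_{\Om(t)}\rho z-\int_{\Om(0)}\rho z\ge\int_0^t\!\!\int_{\Om\cap\{z<4\}}\rho w
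\ge-Ct-\frac{\nu_1}{4}\int_0^t\|\nabla v'\|_2^2 .
\]
Since $\lambda^2\tau=8\lambda\delta\le8$, Gronwall's inequality gives
\begin{equation}\label{REL}
\sup_{[0,\tau]}\|v'\|_2^2+\int_0^\tau\|\nabla v'\|_2^2\,dt
\le C(\delta+\lambda^2\tau)\le C\lambda\delta .
\end{equation}

{\em Step 2: the surface cannot remain a graph.} Let $\omega\ge0$ be a smooth
function supported in $(-1,1)\times(-\frac14,\frac14)$, with integral $1$. For
$j=2,3$ define, periodically in $x_1$,
\[
\phi_j(x,z,t)=\omega\Big(\frac{x_1+\lambda z(\tau-t)}{\delta},\,z-j\Big),\qquad
I_j(t)=\int_{\Om(t)}\phi_j .
\]

At $t=0$, the function $\phi_2$ is supported where $-19\delta<x_1<-13\delta$ and
$z>1$, that is, outside the fluid. The function $\phi_3$ is supported where
$-27\delta<x_1<-21\delta$ and $0<z<4$, that is, inside the fluid. Thus
\[
I_2(0)=0,\qquad I_3(0)=2\pi\delta .
\]
At $t=\tau$ we have $\phi_3(x,z)=\phi_2(x,z-1)$. Since $\Om(\tau)$ is the region
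below a graph,
\[
I_3(\tau)\le I_2(\tau).
\]

On the other hand, $\pp_t\phi_j+W\cdot\nabla\phi_j=0$. Moreover
$|\nabla\phi_j|\le C/\delta$ and $|\pp_z\phi_j|\le C$, and the support of
$\phi_j(t)$ has volume at most $C\delta$. By (\ref{TR}) and (\ref{WB}),
\[
|I_j'(t)|=\Big|\int_{\Om(t)}\big(v'\cdot\nabla\phi_j+w\,\pp_z\phi_j\big)\Big|
\le C\delta^{-1/2}\|v'\|_2+C\delta^{1/2}\|\nabla v'\|_2 .
\]
We integrate in time and use (\ref{REL}):
\begin{align*}
2\pi\delta&\le\sum_{j=2}^3|I_j(\tau)-I_j(0)|\\
&\le C\big(\tau\delta^{-1/2}+\tau^{1/2}\delta^{1/2}\big)(\lambda\delta)^{1/2}
\le C\delta\big(\lambda^{-1/2}+\delta^{1/2}\big).
\end{align*}
This is impossible if $\lambda$ is chosen large and then $\delta_0$ is chosen
small.
\end{proof}

\end{document}
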